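\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rt}{\mathit{rt}}
\spnewtheorem{algo}[theorem]{Algorithm}{\bfseries}{\itshape}

\begin{document}
\title{Computing Expected Runtimes for Constant Probability Programs with
Presburger Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Expected Runtimes for Presburger Guards}
\institute{}
\maketitle

\begin{abstract}
Giesl, Giesl, and Hark showed how to decide termination and compute expected
runtimes of constant probability programs whose loop guard is one linear
inequality. We allow any Presburger formula as the guard. Almost sure
termination remains decidable, and we give a necessary and sufficient geometric
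condition for positive almost sure termination (PAST) that covers all critical
cases. Every PAST program has expected runtime $O(N^2\log N)$ on inputs of
absolute value at most $N$, and this bound is attained. From this we obtain an
algorithm that computes the expected runtime of every PAST program in the class
to any precision.
\keywords{Probabilistic Programs \and Expected Runtimes \and Presburger
Arithmetic \and Random Walks in Cones \and Decidability}
\end{abstract}

\section{Introduction}

A \emph{constant probability (CP) program} is a loop that repeatedly adds one of
finitely many fixed vectors to its integer variables, chosen with fixed
probabilities. As an example, for $k\in\IZ$ let $\PP_k$ be the following
program.
\begin{center}
\fbox{\begin{tabular}{l}
\texttt{while} $\big(x>0\wedge y>0\wedge\neg(x=y\wedge z=k\cdot x)\big)\ \{$\\
\quad add one of $\pm(1,0,0),\,\pm(0,1,0),\,\pm(0,0,1)$ to $(x,y,z)$
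\quad $[\tfrac16$ each$]$;\\
$\}$
\end{tabular}}
\end{center}
Without the last conjunct, the loop terminates with probability 1, but its
expected number of iterations is infinite. The last conjunct adds just one ray
of states at which the loop stops. We will see that this makes all expected
runtimes finite if $k=0$, but not if $k\neq0$.

Giesl, Giesl, and Hark \cite{GGH} analyzed CP programs whose guard is a
\emph{single} linear inequality. These reduce to random walks on a half-line.
Their termination behavior is determined by the drift, and if the expected
runtime is finite, then it is at most linear and has a computable closed form.
We remove the restriction on the guard and admit every formula of Presburger
arithmetic, in any number of variables.

Sect.~\ref{sec:prelim} defines these programs. In Sect.~\ref{sec:term} we reduce
each program to finitely many polyhedral cones. This yields a decision procedure
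for almost sure termination (Thm.~\ref{thm:ast}), a complete characterization of
the programs with finite expected runtime (Thm.~\ref{thm:past}), and the optimal
bound $O(N^2\log N)$ for them (Thm.~\ref{thm:bound}). Based on this bound,
Sect.~\ref{sec:exact} computes their expected runtime to any precision
(Thm.~\ref{thm:compute}). It also shows that closed forms like those of
\cite{GGH} do not exist in general. In Sect.~\ref{sec:concl} we discuss related
work and the question that we leave open: our characterization compares
computable real numbers with integers, and we cannot decide whether they are
equal. Further examples and all proofs are in the appendix.

\section{Expected Runtimes of Programs with Presburger Guards}\label{sec:prelim}

\begin{definition}[CP Program]
A \emph{CP program} with variables $\vec x$ ranging over $\IZ^n$ has the form
\[
\mathtt{while}\ (\varphi)\ \{\ \vec x=\vec x+\vec c_1\ [p_1];\ \ldots;\
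\vec x=\vec x+\vec c_J\ [p_J];\ \ \vec x=\vec e\ [p'];\ \}.
\]
The guard $\varphi$ is a Boolean combination of inequalities
$\vec a\bullet\vec x>b$ and congruences $\vec a\bullet\vec x\equiv b\pmod M$
with integer coefficients and a common modulus $M\ge1$. The vectors $\vec c_j$
and $\vec e$ are in $\IZ^n$, and $\vec e$ violates $\varphi$. The probabilities
$p_j>0$ and $p'\ge0$ are rational and sum to 1.
\end{definition}

Each iteration executes one assignment, chosen independently with the
probability in brackets. By quantifier elimination, the guards describe exactly
the Presburger-definable sets. We write $\|\cdot\|$ for the maximum norm.

\begin{definition}[Termination and Expected Runtime]
Let $T\in\IN\cup\{\infty\}$ be the number of loop iterations. The
\emph{expected runtime} on input $\vec x$ is $\rt(\vec x)=\IE_{\vec x}(T)$. The
program is \emph{almost surely terminating (AST)} if
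$\IP_{\vec x}(T<\infty)=1$ for all $\vec x$, and \emph{positively almost surely
terminating (PAST)} if $\rt(\vec x)<\infty$ for all $\vec x$.
\end{definition}

If $p'>0$, then $\IP_{\vec x}(T>t)\le(1-p')^t$. As in \cite{GGH}, the program is
then PAST with $\rt(\vec x)\le1/p'$. So in Sect.~\ref{sec:term} we assume
$p'=0$.

\section{Termination and Asymptotic Expected Runtimes}\label{sec:term}

\subsection{Reduction to Exit Cones}

An inequality whose left-hand side has a non-zero drift eventually keeps its
truth value. We first eliminate such inequalities.

\begin{definition}[Drift and Limit Guard]
The \emph{drift} is $\vec\mu=\sum_jp_j\vec c_j$. An inequality
$\vec a\bullet\vec x>b$ is \emph{balanced} if $\vec a\bullet\vec\mu=0$. The
\emph{limit guard} $\varphi_\infty$ results from $\varphi$ by replacing every
other inequality by \emph{true} if $\vec a\bullet\vec\mu>0$ and by \emph{false}
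if $\vec a\bullet\vec\mu<0$.
\end{definition}

Let $A\in\IZ^{k\times n}$ have the vectors $\vec a$ of the $k$ balanced
inequalities as its rows. We put
\[
\Gamma=\IZ\vec c_1+\dots+\IZ\vec c_J,\qquad \Lambda=A\Gamma,\qquad
V=\operatorname{span}\Lambda\subseteq\IR^k,\qquad d=\dim V.
\]
The increments $A\vec c_j$ have mean zero. Lengths $|\cdot|$, angles, and
integrals in $V$ always refer to the Euclidean structure in which these
increments have the identity as their covariance matrix. The \emph{pattern} of a
state is the vector $\sigma\in\{1,-1\}^k$ with $\sigma_i=1$ iff the state
satisfies the $i$-th balanced inequality.

\begin{definition}[Exit Cone]
Let $K_\sigma=\{y\in V\mid\sigma_iy_i\ge0\text{ for all }i\}$. The \emph{exit
cone} $K(\vec x)$ is the union of the $K_\sigma$, where $\sigma$ ranges over the
patterns of those states in $\vec x+\Gamma$ that violate $\varphi_\infty$.
\end{definition}

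So $K(\vec x)$ is the set of violating states seen from far away. It can be
empty, and it need not be convex. A program has only finitely many exit cones.
They can be listed effectively, since a Presburger sentence expresses that a
given set of patterns arises for some $\vec x$.

A \emph{face} is a non-empty subset of $V$ obtained by prescribing the sign
($+$, $0$, or $-$) of every coordinate. Each exit cone is a closed union of
faces.

\begin{definition}[Walls, Chambers, and Filaments]
The \emph{wall} $W$ of an exit cone $K$ is the closure of the union of its faces
of codimension at most 1. The \emph{chambers} of $K$ are the connected
components of $V\setminus W$. The \emph{filaments} of a chamber $D$ are the
faces of codimension 2 in $K\cap D$. Their union is denoted $F$.
\end{definition}

\begin{example}[Exit Cone of $\PP_k$]\label{ex:cone}
For $\PP_k$, all inequalities are balanced and $\Gamma=\IZ^3$. Up to scaling,
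$V$ is the Euclidean space $\IR^3$. There is one exit cone, its only chamber is
$\{x>0,\ y>0\}$, and $F$ is the ray through $(1,1,k)$.
\end{example}

\subsection{Deciding Termination}

\begin{theorem}[Decision Procedure for AST]\label{thm:ast}
A CP program with $p'=0$ is AST iff each of its exit cones is non-empty and has
codimension at most 2 in $V$. Hence, AST is decidable for CP programs.
\end{theorem}

For the simple random walk with the guard $\vec x\ne\vec0$, this is P\'olya's
theorem. Whether a program is PAST depends on the shape of the chambers as well.

\begin{definition}[Exponent and Filament Weight]
Let $D$ be a chamber, $d\ge2$, and let $S$ be the unit sphere of $V$. Let
$\lambda$ be the smallest Dirichlet eigenvalue of $-\Delta_S$ on $D\cap S$,
where $\Delta_S$ is the spherical Laplacian, and let $m>0$ be its eigenfunction.
The \emph{exponent} $\alpha\ge0$ of $D$ is given by $\alpha(\alpha+d-2)=\lambda$.
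Thus $u(y)=|y|^\alpha m(y/|y|)$ is harmonic in $D$. The \emph{filament weight}
of $D$ is
\[
\gamma=2\pi\cdot
\frac{\int_Fu(y)^2\,e^{-|y|^2/2}\,dy}{\int_Du(y)^2\,e^{-|y|^2/2}\,dy},
\]
where the upper integral is $(d-2)$-dimensional. For $d\le1$, we set $\alpha=0$
if $D=V$ and $\alpha=1$ if $D$ is a half-line.
\end{definition}

\begin{theorem}[Characterization of PAST]\label{thm:past}
A CP program with $p'=0$ is PAST iff every chamber of every exit cone satisfies
\[
\alpha>2\qquad\text{or}\qquad(\alpha=2\ \text{ and }\ \gamma>1).
\]
\end{theorem}

Intuitively, a run in a chamber with $\alpha=2$ survives $t$ steps with
probability about $t^{-1}(\log t)^{-\gamma}$. The proof does not use this
estimate. It constructs sub- and supersolutions of the recurrence equation for
the runtime.

\begin{example}[Ex.~\ref{ex:cone} cont.]
For $\PP_k$ we have $u=xy$ and $\alpha=2$. The integral over $D$ is
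$\frac\pi2\sqrt{2\pi}$ and the one over $F$ is $3\sqrt{\pi/2}\,(2+k^2)^{-2}$. So
$\gamma=6/(2+k^2)^2$. This is $\frac32$ for $k=0$ and at most $\frac23$
otherwise. Thus $\PP_k$ is PAST iff $k=0$.
\end{example}

\begin{corollary}[Deciding PAST]\label{cor:past}
There is an algorithm that decides PAST for every CP program without a chamber
of exponent exactly 2. Moreover, PAST is decidable for all CP programs with
$d\le2$, in particular for those with two variables.
\end{corollary}

\subsection{Computing Asymptotic Expected Runtimes}

Finite expected runtimes obey a universal bound, whatever the guard and the
number of variables.

\begin{theorem}[Optimal Bound on the Expected Runtime]\label{thm:bound}
For every CP program that is PAST, there is a constant $C$ with
\[
\rt(\vec x)\le C\cdot(2+\|\vec x\|)^2\cdot\log(2+\|\vec x\|)
\qquad\text{for all }\vec x\in\IZ^n .
\]
There is a PAST program for which this order of growth is attained. If all
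chambers have $\alpha>2$, then the logarithmic factor can be omitted.
\end{theorem}

\section{Computing Expected Runtimes to Any Precision}\label{sec:exact}

Unrolling the loop yields lower bounds that converge to $\rt(\vec x)$. The
difficulty is to know when to stop. Let $X_t$ be the state after $t$ updates,
where updates continue after the guard has been violated. For an integer
$R\ge2$, let
\[
\tau_R=\min\{t\mid|A(X_t-X_0)|\ge R\},\qquad \nu_R=\min(\tau_R,R^5).
\]
The numbers $L_R=\IE_{\vec x}(\min(T,\nu_R))$ and $P_R=\IP_{\vec x}(\nu_R<T)$
are rational and can be computed by unrolling.

\begin{lemma}[Error of Unrolling]\label{lem:error}
From any PAST program with $p'=0$ one can compute $C_*,c_*>0$ such that for all
$\vec x$ and all $R\ge C_*(1+\|\vec x\|)$,
\begin{equation}\label{eq:error}
0\le\rt(\vec x)-L_R\le C_*\big(P_R\cdot R^2\log R+e^{-c_*R}\big).
\end{equation}
For each $\vec x$, the right-hand side has limit inferior 0 as $R\to\infty$.
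\end{lemma}

\begin{algo}[Computing the Expected Runtime]\label{alg}
Given a PAST program with $p'=0$, an input $\vec x$, and a rational
$\varepsilon>0$:
\begin{enumerate}
\item List the exit cones and their chambers.
\item Approximate $\lambda$ and $m$ for each chamber, and derive $C_*$ and $c_*$
as described in App.~\ref{app:exact}.
\item Compute $L_R$ and $P_R$ for increasing $R\ge C_*(1+\|\vec x\|)$ until the
right-hand side of \eqref{eq:error} is seen to be below $\varepsilon$. Return
$L_R$.
\end{enumerate}
\end{algo}

Step 2 never has to decide whether $\alpha=2$. So the following theorem has no
exceptional cases.

\begin{theorem}[Expected Runtime of CP Programs]\label{thm:compute}
There is an algorithm which, given a CP program that is PAST, an input $\vec x$,
and a rational $\varepsilon>0$, computes $\rt(\vec x)$ with error at most
$\varepsilon$.
\end{theorem}

For a single inequality, the closed form of \cite{GGH} implies that
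$\rt(\vec x)$ is algebraic. The next theorem shows that this does not carry
over. It also shows that Thm.~\ref{thm:ast} relies both on the quantification
over all inputs and on the linearity of the guard.

\begin{theorem}[Limits of the Results]\label{thm:limits}
\begin{enumerate}
\item[(a)] There is a PAST CP program with two variables that has a
transcendental expected runtime on some input.
\item[(b)] It is undecidable whether a CP program terminates almost surely on
one given input.
\item[(c)] If guards may contain polynomial equations, then AST and PAST are
undecidable.
\end{enumerate}
\end{theorem}

\section{Conclusion and Related Work}\label{sec:concl}

For CP programs with arbitrary Presburger guards, we decided AST, characterized
PAST, determined the largest possible growth of finite expected runtimes, and
computed these runtimes to any precision.

\paragraph{\textbf{Related Work.}}
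The closest work is \cite{GGH}. Its termination criterion is the special case of
Thms.~\ref{thm:ast} and \ref{thm:past} where the exit cone is $V$ (negative
drift), a half-line (zero drift), or empty (positive drift). Meyer and Giesl
\cite{MG} decide PAST for loops with conjunctive guards and two commuting
diagonalizable linear updates, a class incomparable to ours. For probabilistic
systems with several counters, \cite{BKKNK} studies the probability of reaching
zero, \cite{BCKNV} decides whether the expected runtime is linear in certain
classes, and \cite{Nov} obtains decidability by reductions to one counter. The
generating function methods of \cite{Haase,Yang} infer exact results when a
rational invariant exists.

In probability theory, the role of the exponent $\alpha$ is classical for
Brownian motion \cite{Burk,BS}. For centered random walks in convex cones, and
in smooth star-like ones, Denisov and Wachtel proved that survival probabilities
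have order $t^{-\alpha/2}$ \cite{DW15,DW19}. So for a convex cone, the condition
$\alpha>2$ follows from their work. We follow \cite{McC,Var,DW21} in correcting
a continuous harmonic function to get a discrete sub- or supermartingale. The
threshold of codimension 2 in Thm.~\ref{thm:ast} is familiar from the theory of
recurrent sets \cite{Spitzer}, and the formula for $\gamma$ is modeled on the
first-order change of an eigenvalue when a thin tube is removed from a domain
\cite{Ozawa,CF}. To our knowledge, the treatment of arbitrary
Presburger-definable obstacles, the criterion at $\alpha=2$, the bound of
Thm.~\ref{thm:bound}, and Alg.~\ref{alg} are new.

\paragraph{\textbf{Future Work.}}
We do not know whether PAST is decidable for all CP programs. By
Cor.~\ref{cor:past}, only programs with $d\ge3$ and a chamber of exponent 2
remain. Ex.~\ref{ex:four} shows that a decision procedure would also decide
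certain quadratic relations between logarithms of algebraic numbers, for which
we know no unconditional method. Moreover, we have not analyzed the complexity
of Alg.~\ref{alg}, and an implementation would need much better constants.

\appendix

\section{Case Studies}

\begin{example}[Runtime of Order $N^2\log N$]\label{ex:log}
Let $x_1$ and $x_2$ perform simple random walks on $\IZ$, and let $(x_3,x_4)$
and $(x_5,x_6)$ perform simple random walks on $\IZ^2$. All four walks move
independently in each iteration. The guard is
\[
x_1>0\ \wedge\ x_2>0\ \wedge\ (x_3,x_4)\ne(0,0)\ \wedge\ (x_5,x_6)\ne(0,0).
\]
There is one exit cone and one chamber, with $u=x_1x_2$ and $\alpha=2$. Each of
the last two conjuncts contributes 1 to $\gamma$. So $\gamma=2$, and the program
is PAST.

Take the input $(N,N,N,0,N,0)$. Let $\pi_t(N)$ be the probability that the
simple random walk on $\IZ$ moves by exactly $N$ in $t$ steps. A planar walk
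from $(N,0)$ is at the origin at time $t$ with probability $\pi_t(N)^2$. By
decomposing at the first visit, it reaches the origin within $N^3$ steps with
probability at most
\[
\sum\nolimits_{t\le2N^3}\pi_t(N)^2\ \Big/\ \sum\nolimits_{t\le N^3}\pi_t(0)^2
=\tfrac13+o(1).
\]
By the reflection principle, each of $x_1,x_2$ stays positive for $t\ge N^2$
steps with probability at least $cN/\sqrt t$. So for large $N$, the expected
runtime is at least $\sum_{N^2\le t\le N^3}c^2N^2/(4t)$, which has order
$N^2\log N$.
\end{example}

\begin{example}[PAST and the Four Exponentials Conjecture]\label{ex:four}
Take two open planar sectors with angles $\vartheta_1,\vartheta_2\in(0,2\pi)$,
bounded by rays through lattice points. Run four independent simple random walks
on $\IZ^2$ as long as the first two stay in these sectors. Then
$\alpha=\pi/\vartheta_1+\pi/\vartheta_2$ and $\gamma=0$, so the program is PAST
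iff $\alpha>2$. If the guard also requires the other two walks to avoid the
origin, then $\gamma=2$, and the program is PAST iff $\alpha\ge2$. So a decision
procedure for PAST would decide whether $\alpha=2$, i.e., whether
\[
(2\vartheta_1-\pi)(2\vartheta_2-\pi)=\pi^2 .
\]
Here $i(2\vartheta_1-\pi)$, $i(2\vartheta_2-\pi)$, and $i\pi$ are logarithms of
algebraic numbers. The four exponentials conjecture (see \cite{Wald}) predicts
that equality can only hold if the angles are rational multiples of $\pi$.
\end{example}

\section{Proofs for Sect.~\ref{sec:term}}

We assume $p'=0$. The letters $C$ and $c$ denote positive constants that may
change from line to line. Unless stated otherwise, they do not depend on the
input.

We may assume $d\ge4$. Indeed, one can add a variable $z$ that independently
moves by $\pm1$, together with the conjunct $z>0\vee\neg(z>0)$. This does not
affect $T$. It multiplies $V$ and the exit cones by $\IR$, and $u$ does not
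depend on the new coordinate. So codimensions, $\alpha$, and $\gamma$ are
unchanged.

\subsection{Estimates for the Walk}

Let $T_\infty$ be the first time at which $X_t$ violates $\varphi_\infty$, and
let $\rt_\infty$ be its expected value. Fix a positive multiple
$\vec v=\sum_jn_j\vec c_j$ of $\vec\mu$ in which all $n_j$ are positive
multiples of $M$. Then $A\vec v=0$, and $\varphi_\infty$ is invariant under
translation by $\vec v$.

For a fixed $\vec x$, we regard runs that start anywhere in $\vec x+\Gamma$ and
put
\[
Z_t=A(X_t-\vec x),\qquad
B=\{A\vec g\mid\vec g\in\Gamma,\ \vec x+\vec g\text{ violates }\varphi_\infty\}.
\]
Then $Z$ is a centered random walk on $\Lambda$. It is irreducible as
$A\vec v=0$. Statements about $\IP_y$ apply to every initial state with $Z_0=y$.
Since $|Z_t-Z_0|^2-dt$ is a martingale, $\IE(\tau_R)\le CR^2$ for all real
$R\ge1$. Moreover, Doob's inequality gives
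$\IE(\sup_{t\le T}|Z_t-Z_0|^2)\le4d\,\IE(T)$. So $\IE(T)<\infty$ implies
$\sum_{R\in\IN}R\,\IP(\tau_R<T)<\infty$, and therefore
\begin{equation}\label{eq:liminf}
\IE(T)<\infty\quad\Longrightarrow\quad
\liminf_{R\to\infty,\ R\in\IN}\ R^2\log R\cdot\IP(\tau_R<T)=0 .
\end{equation}

\begin{lemma}[Violating States]\label{lem:geo}
The following holds for $r_0=C(1+\|A\vec x\|)$, for every sufficiently large
$C$.
\begin{enumerate}
\item[(a)] Each point of $B$ has distance at most $r_0$ from $K(\vec x)$.
\item[(b)] For each $K_\sigma$ in the definition of $K(\vec x)$, there is a
$y_\sigma$ with $|y_\sigma|\le r_0$ and
$y_\sigma+(K_\sigma\cap M\Lambda)\subseteq B$.
\item[(c)] For $y\in B$ we have $\IP_y(T_\infty\le C)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y\in B$ comes from a violating state with pattern $\sigma$, then
$\sigma_iy_i\ge-C(1+\|A\vec x\|)$ for all $i$. By Hoffman's bound \cite{Hoff},
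the distance to a fixed non-empty polyhedron is at most a constant times the
largest violation of its inequalities.

(b) Let $\vec x+\sum_jz_j\vec c_j$ violate $\varphi_\infty$ and have pattern
$\sigma$. Fix the residues of the $z_j$ modulo $M$. Then the pattern is
expressed by a system of linear inequalities with a fixed matrix and right-hand
sides $O(1+\|A\vec x\|)$, and every integer solution gives a violating state. By
the subdeterminant bound \cite[Thm.~17.1]{Schr}, there is a solution of norm
$O(1+\|A\vec x\|)$. Let $y_\sigma$ be its image in $\Lambda$. Adding $M\vec g$
with $\vec g\in\Gamma$ and $A\vec g\in K_\sigma$ preserves pattern and residues.

(c) The current state differs from a violating one by an element of
$\Gamma\cap\ker A$, and only the residue of this element modulo $M$ matters.
Choose a representative for each of these finitely many residues. After adding a
multiple of $\vec v$, it is a sum of vectors $\vec c_j$. \qed
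\end{proof}

\begin{lemma}[Hitting Walls and Filaments]\label{lem:hit}
There is a $\beta\in(0,1)$ such that the following holds for $r_0\le r\le R$. If
$y$ has distance at most $r$ from the wall of $K(\vec x)$, then
$\IP_y(\tau_R<T_\infty)\le C(r/R)^\beta$. If $y$ has distance at most $r$ from a
face of $K(\vec x)$ of codimension at most 2, then
$\IP_y(\tau_R<T_\infty)\le C(\log r/\log R)^\beta$.
\end{lemma}

\begin{proof}
Let the walk pause with probability $\frac12$ in each step. This does not affect
the probabilities in question and makes $Z$ aperiodic. By the local limit
theorem \cite[Sect.~2.3]{LL}, uniformly in $y'\in\Lambda$,
\[
\IP(Z_t-Z_0=y')=c_\Lambda\,t^{-d/2}\big(e^{-|y'|^2/(2t)}+O(t^{-1/2})\big).
\]
Let $y$ be within distance $r$ of a cone $K_\sigma$ as in
Lemma~\ref{lem:geo}(b), of codimension $j\le2$, and let
$B'=y_\sigma+(K_\sigma\cap M\Lambda)$. Since $K_\sigma$ is a rational convex
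cone, for $t\ge t_1=Cr^2$ at least $c\,t^{(d-j)/2}$ points of $B'$ are within
distance $\sqrt t$ of $y$. Hence $\IP_y(Z_t\in B')\ge c\,t^{-j/2}$. On the other
hand, for a rational subspace $H$ of any codimension $j$, the local limit
theorem in $V/H$ yields
\begin{equation}\label{eq:sub}
\IP(Z_t\in y'+H)\le C(t+1)^{-j/2}\qquad\text{for all }y'\text{ and all }Z_0 .
\end{equation}
Decomposing at the first visit, we see that $B'$ is visited during $[t_1,t_2]$
with probability at least
\[
c\sum\nolimits_{t_1\le t\le t_2}t^{-j/2}\ \Big/\
\sum\nolimits_{t\le t_2}(t+1)^{-j/2}.
\]
This is bounded from below if we take $t_2=2t_1$ for $j\le1$ and $t_2=t_1^2$ for
$j=2$. By Lemma~\ref{lem:geo}(c) and Kolmogorov's maximal inequality, we get
$\IP_y(T_\infty\le\tau_{r'})\ge c$, where $r'=Cr$ for $j\le1$ and $r'=Cr^2$ for
$j=2$. At time $\tau_{r'}$, the distance to $K_\sigma$ is at most $3r'$, and we
repeat the argument with $3r'$ in place of $r$. The number of rounds before
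$\tau_R$ is at least $c\log(R/r)-C$ for $j\le1$, and at least
$c\log(\log R/\log r)-C$ in all cases. \qed
\end{proof}

To compare $T$ with $T_\infty$, call a time $t$ \emph{bad} if some unbalanced
inequality does not have its limit value at $X_t$. By Hoeffding's inequality,
for $i\in\IN$,
\begin{equation}\label{eq:bad}
\IP_{\vec x+i\vec v}(t\text{ is bad})\le Ce^{-c(t+i)}
\qquad\text{if }t+i\ge C(1+\|\vec x\|).
\end{equation}
At all other times, $\varphi$ and $\varphi_\infty$ agree. Let $T_\infty^{(t)}$
be the value of $T_\infty$ for the run $X_t,X_{t+1},\ldots$ Cutting a run at its
bad times shows that for every bounded stopping time $\nu$,
\begin{equation}\label{eq:split}
T\le\min(T,\nu)+\mathbf 1_{\{\nu<T\}}\,T_\infty^{(\nu)}
+\sum\nolimits_{t\ge\nu}\mathbf 1_{\{t\text{ is bad}\}}
\big(1+T_\infty^{(t+1)}\big).
\end{equation}

\begin{proof}[of Thm.~\ref{thm:ast}]
If the condition holds, then Lemma~\ref{lem:hit} with $y=0$, $r=r_0$, and
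$R\to\infty$ shows that $T_\infty<\infty$ almost surely for every input. By
\eqref{eq:bad}, almost surely there are only finitely many bad times. So
\eqref{eq:split} with $\nu=0$ yields $T<\infty$.

Otherwise, let $K(\vec x)$ be empty or of codimension at least 3. By
Lemma~\ref{lem:geo}(a), $B$ is covered by finitely many translates of rational
subspaces of codimension at least 3. By \eqref{eq:sub}, almost surely $Z$ visits
$B$ only finitely often (with or without pauses). Hence
$\IP_{\vec x'}(T_\infty=\infty)>0$ for some $\vec x'$. This probability is the
same for $\vec x'+i\vec v$, whereas by \eqref{eq:bad}, the probability that a
bad time occurs tends to 0 as $i\to\infty$. So the program is not AST.

The condition is decidable, since the exit cones can be listed and their
dimensions can be computed by linear programming. \qed
\end{proof}

\subsection{Auxiliary Functions on a Chamber}\label{app:sphere}

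In this subsection, the faces may come from any finite arrangement of linear
hyperplanes in $V$ with intersection $\{0\}$, and $K$ is any closed union of
faces with $W\ne\emptyset$. We fix a chamber $D$ and put $\Theta=D\cap S$. Let
$E$ be the union of the linear spans $E_1,E_2,\ldots$ of the faces of
codimension at least 3. For $y\ne0$ and a cone $Y$, we write
\[
s=\log|y|,\quad\theta=y/|y|,\quad\rho_Y(y)=\operatorname{dist}(y,Y),\quad
\ell_Y=1-\log\rho_Y(\theta)\ge1 .
\]
We normalize $\int_\Theta m^2=1$ and put $L=\Delta_S+\lambda$. For a cone
$\Sigma\subseteq F$, let
\[
\gamma_\Sigma=\frac{2\pi}{d+2}\int_{\Sigma\cap S}m^2 .
\]
If $\alpha=2$, then polar coordinates show that $\gamma_F=\gamma$. We use the
maximum principle, Harnack's inequality, and interior derivative estimates for
elliptic equations \cite{GT}.

\begin{lemma}[Poisson Equation]\label{lem:poisson}
There is a $\beta\in(0,1)$ such that $m$, extended by 0, is in the H\"older
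space $C^\beta(S)$, and the following holds. For every $h\in L^d(\Theta)$ with
$\int hm=0$, there is a $z\in C^\beta(S)$ with $-Lz=h$ in $\Theta$ and $z=0$
outside $\Theta$. If $h\le Cm$, then $z\le C(tm+e^{-t})$ for all $t\ge1$, with a
constant depending on $h$.
\end{lemma}

\begin{proof}
Let $\lambda_0=(d-1)(d-3)/4$, and let $\omega_j$ be the area of the
$j$-dimensional unit sphere. The conformal Laplacian $-\Delta_S+\lambda_0$ has
the Green function
\[
G_S(\theta,\theta')=\frac{|\theta-\theta'|^{3-d}}{(d-3)\,\omega_{d-2}}
\]
on $S$. Let $G\le G_S$ be its Dirichlet Green function on $\Theta$. We also
write $G$ for the corresponding operator.

Each point of $W$ lies in one of finitely many convex cones of codimension at
most 1 contained in $W$. So if $\theta$ has a small distance $\rho$ from $W$,
then within distance $C\rho$ of $\theta$ the set $W\cap S$ contains a
$(d-2)$-dimensional disk of radius $c\rho$. Brownian motion on $S$ from $\theta$
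hits this disk before moving by $2C\rho$ with probability at least $c$. By
iteration, it moves by $\sqrt\rho$ before hitting $W$ with probability at most
$C\rho^{c}$. The strong Markov property and H\"older's inequality now give
$|Gh(\theta)|\le C\rho^{c}\|h\|_{L^d}$. Together with the interior gradient
estimate, this shows that $G$ is bounded from $L^d$ to some $C^\beta(S)$.

By the Fredholm alternative, $-Lz=h$ has a solution $z\in H^1_0(\Theta)$
orthogonal to $m$. It satisfies $z=G((\lambda+\lambda_0)z+h)$. Since $G$ maps
$L^q$ to $L^{q'}$ for $1/q-1/q'\le1/d$, finitely many iterations yield
$z\in L^d$ and then $z\in C^\beta$. The same argument applies to every Dirichlet
eigenfunction.

Finally, $z=\int_0^te^{t'L}h\,dt'+e^{tL}z$. The Dirichlet semigroup $e^{tL}$
preserves positivity, fixes $m$, and contracts the orthogonal complement of $m$
exponentially. Moreover, $e^L$ maps $L^2$ to $L^\infty$. So $h\le Cm$ implies
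$z\le Ctm+Ce^{-ct}$ for $t\ge1$, and it remains to rescale $t$. \qed
\end{proof}

From now on, $\beta$ is small enough for both Lemma~\ref{lem:hit} and
Lemma~\ref{lem:poisson}. We call $\Sigma\subseteq F$ \emph{compact} if it is the
cone over a non-empty compact subset of $F\cap S$.

\begin{lemma}[Potential of the Filaments]\label{lem:pot}
Let $\Sigma=F\neq\emptyset$ or let $\Sigma$ be compact. There is a smooth
function $w$ on $\Theta\setminus\overline\Sigma$ with
$Lw=-(d+2)\gamma_\Sigma\,m$ such that for all $t\ge1$:
\begin{enumerate}
\item[(a)] $|w|\le C\ell_\Sigma$ and $w\le C(tm+e^{-t})$.
\item[(b)] If $\Sigma=F$, then $w\le(Ct+C\ell_E-\ell_F)\,m+Ce^{-t}$.
\item[(c)] If $\Sigma$ is compact, then
$w\ge-(\ell_\Sigma+C)\,m-C\rho_W(\theta)^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a great $(d-3)$-sphere at distance at most $\rho$ from $\theta$, and
let $\rho\le\delta\le2$. Since $2\pi\,\omega_{d-4}=(d-3)\,\omega_{d-2}$, polar
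coordinates on $P$ give
\begin{equation}\label{eq:log}
2\pi\int_{\theta'\in P,\ \rho\le|\theta-\theta'|\le\delta}
G_S(\theta,\theta')\,d\theta'=\log(\delta/\rho)+O(1).
\end{equation}
Let $N(\theta)=2\pi\int_{\Sigma\cap S}G(\theta,\theta')\,m(\theta')\,d\theta'$.
Then $0\le N\le C\ell_\Sigma$ by \eqref{eq:log}, and $LN=(\lambda+\lambda_0)N$
outside $\overline\Sigma$. As $Gm=m/(\lambda+\lambda_0)$, the function
$h=(d+2)\gamma_\Sigma m-(\lambda+\lambda_0)N$ is orthogonal to $m$. It is in
$L^d$ and satisfies $h\le Cm$. Take $z$ from Lemma~\ref{lem:poisson} and let
$w=z-N$. This proves the equation for $Lw$ and (a).

For (b), we show $N\ge(\ell_F-C\ell_E)m$. This is trivial unless
$\rho_F(\theta)\le c\rho_E(\theta)$, where $c$ is as small as we like. In that
case, let $H$ be the nearest filament. For every closed face $H'\subseteq W$ we
have $\overline H\cap H'\subseteq E$, so Hoffman's bound gives
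$\rho_E\le C(\rho_H+\rho_{H'})$. Hence there is a $\delta$ of order
$\rho_E(\theta)$, with $\delta\ge2\rho_F(\theta)$, such that the ball of radius
$4\delta$ around $\theta$ misses $W$ and $E$. Within this ball, $H$ coincides
with its span. For $|\theta-\theta'|\le\delta$, the maximum principle and
Harnack's inequality yield
\[
G(\theta,\theta')\ge G_S(\theta,\theta')-C\delta^{3-d},\qquad
m(\theta')\ge m(\theta)\,(1-C|\theta-\theta'|/\delta).
\]
The two error terms contribute $O(m(\theta))$ to the integral over this part of
$H\cap S$. So \eqref{eq:log} gives
$N\ge(\log(\delta/\rho_F(\theta))-C)\,m$, as required.

For (c), we show $N\le(\ell_\Sigma+C)m$. In a small neighborhood of
$\Sigma\cap S$, the function $m$ is Lipschitz and bounded from below, and
locally $\Sigma\cap S$ lies in a single great sphere. There, the claim follows
from \eqref{eq:log}. Outside this neighborhood, $N\le Cm$ by the maximum
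principle for $-\Delta_S+\lambda_0$, as $N$ vanishes on $\partial\Theta$ and $m$
is a supersolution. \qed
\end{proof}

We will use functions $|y|^2\Phi$ with
\[
\Phi=g(s)\,m(\theta)+b(s)\,w(\theta)+a(s)\,\zeta(\theta),
\]
where $\zeta$ is bounded and $L\zeta$ is a linear combination of $1$, $m$, and
$w$. In polar coordinates,
\begin{equation}\label{eq:polar}
\Delta(|y|^2\Phi)=\MM\Phi+(2d-\lambda)\Phi,\qquad
\MM=\partial_s^2+(d+2)\,\partial_s+L .
\end{equation}
Here $\lambda-2d$ has the same sign as $\alpha-2$. We have
\begin{equation}\label{eq:M}
\begin{split}
\MM\Phi={}&\big(g''+(d+2)(g'-\gamma_\Sigma b)\big)\,m+a\,L\zeta\\
&+\big(b''+(d+2)b'\big)\,w+\big(a''+(d+2)a'\big)\,\zeta .
\end{split}
\end{equation}
By the interior estimates, the derivatives of order $j\le3$ of $m$, $w$, and
$\zeta$ are $O(\ell_\Sigma\,\rho_{W\cup\Sigma}(\theta)^{-j})$. For $m$, and for
$\zeta$ if its equation does not involve $w$, they are $O(\rho_W(\theta)^{-j})$.

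Let $\DD f(y)=\sum_jp_jf(y+A\vec c_j)-f(y)$ be the expected change of $f$ in one
step. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\DD f(y)=\tfrac12\Delta f(y)+O(\max|\nabla^3f|),
\end{equation}
where the maximum is taken over the ball of radius $\max_j|A\vec c_j|$ around
$y$. The next function absorbs this error close to the filaments.

\begin{lemma}[Corrector]\label{lem:corr}
There is a function $\Psi$ such that for all large $|y|$ and every face $H$ of
codimension 2,
\[
0\le\Psi\le C|y|^2s^{-8},\qquad
\DD\Psi\ge c\,|y|^2s^{-10}(1+\rho_H(y))^{-2}-Cs^{-8}.
\]
\end{lemma}

\begin{proof}
On $\IR^2$, let $\psi(v)=\log^2(2+|v|^2)$. Then
\[
\Delta\psi=\frac{8|v|^2+16\log(2+|v|^2)}{(2+|v|^2)^2}\ge\frac c{(1+|v|)^2},
\qquad|\nabla^3\psi|\le\frac C{(1+|v|)^2}.
\]
Let $\Pi$ be the orthogonal projection onto the plane $H^\perp$, and let
$\psi_H(y)=\psi(\Pi y/C_1)$. If $C_1$ is large, then \eqref{eq:taylor} gives
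$\DD\psi_H\ge c(1+|\Pi y|)^{-2}$ everywhere. Moreover, $\psi_H=O(s^2)$, and in
one step it changes by $O(s/(1+|\Pi y|))$. The function $f=|y|^2s^{-10}$ changes
by $O(|y|s^{-10})$, and $\DD f=O(s^{-10})$. With $t=|y|/(1+|\Pi y|)$, we obtain
\[
\DD(f\psi_H)\ge s^{-10}(ct^2-Cst-Cs^2)\ge s^{-10}\big(\tfrac c2t^2-C's^2\big).
\]
As $|\Pi y|\le\rho_H(y)$, the sum $\Psi=\sum_Hf\psi_H$ has the required
properties. \qed
\end{proof}

\subsection{Programs with Infinite Expected Runtime}

\begin{lemma}[Necessity]\label{lem:lower}
If some $K(\vec x)$ has a chamber with $\alpha<2$, or with $\alpha=2$ and
$\gamma\le1$, then the program is not PAST.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\vec x$.

\emph{Step 1: Enlarging the cone.} We will only use that $B$ lies within
distance $r_0$ of $K=K(\vec x)$. So we may refine the arrangement and enlarge
$K$. We arrange that
\[
W\ne\emptyset,\qquad\lambda\le2d,\qquad0<\gamma_F\le1 .
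\]
Suppose that $\alpha<2$. The set $K\cap\Theta$ has codimension at least 2 in
$S$, and thus capacity zero. So there is a smooth function with Rayleigh
quotient below $2d$ whose support is a compact subset of $\Theta\setminus K$
other than $S$. Refine the arrangement until all faces have small diameter on
$S$. Replace $K$ by the union of those closed full-dimensional faces that miss
the support. The new cone contains the old one, and it has a chamber with
$\lambda<2d$ and no filaments. In this case, and also if $\alpha=2$ and
$F=\emptyset$, we refine once more and add the closure of one sufficiently small
face of codimension 2 in the chamber.

\emph{Step 2: The subsolution.} Take $w$ from Lemma~\ref{lem:pot} for
$\Sigma=F$. Let $Q=1+\sup w-w$, so that $Q\ge1$ and $|w|\le CQ$. Let
$\xi=\int Qm$, and take $\zeta$ from Lemma~\ref{lem:poisson} with
$-L\zeta=\xi m-Q$. We choose
\[
g=s-\sqrt s,\qquad a=\frac1s,\qquad
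b=\frac1{\gamma_F}\Big(g'-\frac{\xi a}{d+2}\Big).
\]
For large $s$, \eqref{eq:M} gives $\MM\Phi=aQ+O(s^{-3/2}Q)\ge1/(2s)$. Moreover,
$0<b\le C$, and $\gamma_F\le1$ implies
\begin{equation}\label{eq:slack}
g-bs\le-\tfrac12\sqrt s+C .
\end{equation}
Let $\chi(\theta)=\sum_i\rho_{E_i}(\theta)^{-1/2}$, so that
$\chi\ge\rho_E(\theta)^{-1/2}\ge1$. As $E_i$ has codimension at least 3, we have
$\Delta\rho_{E_i}^{-1/2}\le-\frac14\rho_{E_i}^{-5/2}$. So with
$t_i=1/\rho_{E_i}(\theta)\ge1$,
\[
\Delta(|y|^2s^{-2}\chi)\le s^{-2}\sum\nolimits_i
\big(-\tfrac14t_i^{5/2}+Ct_i^{3/2}\big)\le Cs^{-2}.
\]
Let $q=\max(13,9/\beta)$. For a large $R_0$ and a constant $C_0\ge0$ chosen
afterwards, put
\begin{align*}
f&=|y|^2(\Phi-s^{-2}\chi)+\Psi-C_0,\\
\Omega&=\{y\in D\mid|y|\ge R_0,\ \rho_W(\theta)\ge s^{-q},\
\rho_E(\theta)\ge s^{-q},\ \rho_F(y)\ge s^q\}.
\end{align*}
The distance from $\Omega$ to $K$ exceeds $r_0$, so $\Omega\cap B=\emptyset$.

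\emph{Step 3: We have $f(y)\le0$ if
$y\in D\setminus(\overline F\cup E\cup\Omega)$ and $|y|\ge R_0/2$.}
Lemmas~\ref{lem:poisson} and \ref{lem:pot}(a) with $t=10\log s$ show that $w$
and $\zeta$ are at most $C(m\log s+s^{-10})$. So $\Phi\le Csm+Cs^{-10}$. For
$|y|<R_0$, the claim then holds by the choice of $C_0$. For $|y|\ge R_0$, it
suffices to show $\Phi+Cs^{-8}\le s^{-2}\chi$. There are three cases.
\begin{itemize}
\item If $\rho_W(\theta)<s^{-q}$, then $m\le Cs^{-9}$ and $\Phi\le Cs^{-8}$.
\item If $\rho_E(\theta)<s^{-q}$, then $s^{-2}\chi\ge s^4$, while $\Phi\le Cs$.
\item Otherwise, $\ell_F\ge s-q\log s$ and $\ell_E\le1+q\log s$. By
Lemma~\ref{lem:pot}(b) and \eqref{eq:slack},
$\Phi\le(g-bs+C\log s)\,m+Cs^{-10}\le Cs^{-10}$.
\end{itemize}

\emph{Step 4: We have $\DD f(y)\ge0$ if $y\in\Omega$ and $f(y)>0$.} At such a
point, $\Phi>0$. As $\lambda\le2d$, \eqref{eq:polar} gives
$\Delta(f-\Psi)\ge1/(2s)-Cs^{-2}$. Within one step of $y$,
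\[
|\nabla^3(f-\Psi)|\le s^C/|y|+Cs^2|y|^2\rho_F(y)^{-3}.
\]
Since $\rho_F(y)\ge s^{13}$, the last term is absorbed by the positive term in
Lemma~\ref{lem:corr}. By \eqref{eq:taylor}, we get
$\DD f\ge1/(4s)-Cs^{-2}>0$.

\emph{Step 5: Conclusion.} Let $f^+=\max(f,0)$ on $\Omega$ and $f^+=0$
elsewhere. By Steps 3 and 4, $f^+(Z_t)$ is a submartingale. On $\Omega$ we have
$f^+\le C|y|^2s$. Near a ray in $D$ that avoids $\overline F\cup E$, the
function $f$ is asymptotic to $|y|^2sm$. So there is a state
$\vec x'\in\vec x+\Gamma$ whose image $y=A(\vec x'-\vec x)$ has $f^+(y)>0$.

Start in $\vec x'+i\vec v$, which has the same image. Stop at $\tau_R$, at the
first exit from $\Omega$, or at the first bad time, whichever comes first. As
long as $Z_t\in\Omega$ and $t$ is not bad, $X_t$ satisfies $\varphi$. So for
$R\ge|y|$,
\[
f^+(y)\le CR^2\log R\cdot\IP(\tau_R<T)
+C\sum\nolimits_t(|y|+t)^3\,\IP(t\text{ is bad}).
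\]
By \eqref{eq:bad}, we can fix $i$ so that the last term is at most $f^+(y)/2$.
Then \eqref{eq:liminf} shows that $\rt(\vec x'+i\vec v)=\infty$. \qed
\end{proof}

\subsection{Programs with Finite Expected Runtime}

A chamber has \emph{type I} if $\lambda>2d$. It has \emph{type II} if
$\lambda\ge2d$ and $\gamma_\Sigma>1$ for some compact $\Sigma\subseteq F$. The
types overlap, which will matter for the algorithm. The cones
\begin{equation}\label{eq:exhaust}
\{y\in F\mid\rho_E(y)\ge|y|/i\},\qquad i=1,2,\ldots,
\end{equation}
are compact or empty, and they exhaust $F$. So every chamber that satisfies the
condition of Thm.~\ref{thm:past} has one of the two types.

\begin{lemma}[Sufficiency]\label{lem:upper}
If every chamber of every exit cone has type I or II, then
\[
\rt_\infty(\vec x)\le C(2+\|A\vec x\|)^2\log(2+\|A\vec x\|)
\qquad\text{for all }\vec x .
\]
If all have type I, then the logarithmic factor can be omitted.
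\end{lemma}

\begin{proof}
Assign a type to each of the finitely many chambers, and a set $\Sigma$ to those
of type II. We work with $K(\vec x)$ and the radius $r_0$ from
Lemma~\ref{lem:geo}.

\emph{Step 1: Parameters.} For type I, let $z$ be the Dirichlet solution of
$-(\Delta_S+2d)z=2$. It is non-negative as $2d<\lambda$, and it is bounded by
the proof of Lemma~\ref{lem:poisson}. Let $\zeta=z+1/(2d)$, so that
$(\Delta_S+2d)\zeta=-1$.

For type II, take $w$ from Lemma~\ref{lem:pot}. Let $\xi=2\int m$, and let $z$
solve $-Lz=2-\xi m$ as in Lemma~\ref{lem:poisson}. Since $m$ is positive on
$\Theta$,
\begin{equation}\label{eq:absorb}
\text{for each $\varepsilon'>0$ there is a $C$ with }
\rho_W(\theta)^\beta\le\varepsilon'+Cm\text{ on }\Theta .
\end{equation}
So $\zeta=z+Cm+1/\lambda$ is at least $1/(2\lambda)$ for large $C$. It satisfies
$L\zeta=-1+\xi m$.

Fix $\varepsilon>0$ such that
$\gamma'=\gamma_\Sigma-\xi\varepsilon/(d+2)>1$ for all chambers of type II. We
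will choose, in this order, a small $\kappa<\beta/4$, a small $\eta<\frac12$, a
large $C_2$, and a large constant in the definition of $r_0$. Put
\[
s_0=\log r_0,\quad s_1=2s_0/\eta,\quad R_0=C_2r_0,\quad
a(s)=\varepsilon+s_1e^{-\kappa(s-s_0)},
\]
and let $\delta(s)=e^{-(s-s_0)/4}$. The constants $C$ and $c$ in Steps 2--4 do
not depend on $\eta$, $C_2$, or $r_0$. As $s+s_1\le(s-s_0)+2s_1$, we have
\begin{equation}\label{eq:small}
(s+s_1)\,\delta^\beta/a\to0\quad\text{as }s-s_0\to\infty,
\text{ uniformly in $s_0$ and $s_1$.}
\end{equation}
Also, $a''+(d+2)a'\le0$.

\emph{Step 2: The supersolution in one chamber.} Let $s\ge s_0$. For type I, let
$\Phi=a\zeta$. Then $ca\le\Phi\le C(s+s_1)$ and $\Delta(|y|^2\Phi)\le-a$.

For type II, let $b(s)=b_0(s/s_1)$, where $b_0$ is a fixed smooth non-decreasing
function that is 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Define $g$ by
\[
g'=\gamma_\Sigma b-\xi a/(d+2),\qquad g(s_0)=Cs_1 .
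\]
For large $C$ we have $\gamma's+s_1\le g\le C'(s+s_1)$. Let
$\Phi=gm+bw+a\zeta$, where $bw$ is read as 0 for $s<s_1$. We only evaluate
$\Phi$ where $s<s_1$ or $\rho_\Sigma(y)\ge1$. In the latter case,
$\ell_\Sigma\le1+s$. So for large $s_1$, Lemma~\ref{lem:pot}(a,c) and
\eqref{eq:absorb} give
\begin{equation}\label{eq:size}
c\,(sm+a)\le\Phi\le C(s+s_1).
\end{equation}
As $\Phi>0$ and $\lambda\ge2d$, \eqref{eq:polar} and \eqref{eq:M} yield
\[
\Delta(|y|^2\Phi)\le-a+g''m+\big(b''+(d+2)b'\big)w .
\]
We have $g''\le C/s_1+\kappa\xi a$. Moreover, $b'w\le C/s_1$, because $b'\ge0$
and $w\le C$. Finally, $|b''w|\le C/s_1$, because $|w|\le Cs_1$ where $b''\ne0$.
So for small $\kappa$ and large $s_1$, we get $\Delta(|y|^2\Phi)\le-a/2$.

\emph{Step 3: A global function.} We divide $\{|y|\ge R_0\}$ into three parts
and define $f$ on each of them.
\begin{itemize}
\item The \emph{wall zone} is given by $\rho_W(\theta)\le\delta(s)$. Here,
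$f=c_1a|y|^2$.
\item The \emph{tube zone} consists of the other points in chambers of type II
with $s\ge s_1/2$ and $\rho_\Sigma(y)\le|y|^\eta$. Here, $f=c_1s|y|^2$.
\item The rest is the \emph{bulk}. Here, $f=|y|^2\Phi-\Psi$.
\end{itemize}
Let $f=0$ for $|y|<R_0$. In the tube zone $m\ge c$, as $\Sigma$ is compact. So
by the lower bounds on $\Phi$ in Step 2, we can fix $c_1>0$, independent of
$\eta$, such that $f\le|y|^2\Phi-\Psi$ at all points within one step of the
bulk. For $|y|\ge R_0$ we have
\begin{equation}\label{eq:fsize}
c|y|^2\le f\le C(s+s_1)|y|^2 .
\end{equation}

\emph{Step 4: $f$ decreases in proportion to the elapsed time.} In the bulk,
\eqref{eq:taylor} and the derivative bounds give
\[
\DD f\le-\frac a4+C\frac{(s+s_1)|y|^2}{\rho_W(y)^3}
+C\frac{s|y|^2}{\rho_\Sigma(y)^3}-\DD\Psi .
\]
The second term is at most $C(s+s_1)\delta$, because $\rho_W(y)\ge\delta|y|$ and
$1/|y|\le\delta^4$. By \eqref{eq:small}, it is at most $a/16$ for large $C_2$.
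The third term only occurs for type II and $s\ge s_1/2$. Then
$\rho_\Sigma(y)>|y|^\eta$, so for large $r_0$ it is absorbed by the positive
term in Lemma~\ref{lem:corr}. Hence $\DD f\le-\varepsilon/8$.

From a point $y$ in one of the two zones, we run the walk until
$\tau=\tau_{|y|/2}$. In the wall zone, Lemma~\ref{lem:hit} with
$r=\delta|y|\ge r_0$ yields
\[
\IE_y\big(f(Z_\tau)\,\mathbf 1_{\{\tau<T_\infty\}}\big)
\le C\delta^\beta(s+s_1)|y|^2\le f(y)/2
\]
for large $C_2$, by \eqref{eq:small} and \eqref{eq:fsize}. In the tube zone, we
apply it with $r=|y|^\eta\ge r_0$. As $s+s_1\le3s$, the same expectation is at
most $C\eta^\beta s|y|^2$, which is at most $f(y)/2$ for small $\eta$. In both
zones, $\IE_y(\tau)\le C|y|^2\le Cf(y)$.

So in every such move (one step in the bulk, or $\tau$ steps in a zone), the
quantity $f(Z_t)\mathbf 1_{\{t<T_\infty\}}$ decreases in expectation by at least
$c$ times the expected duration of the move. Summing over the moves, the
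expected time from $y$ until $\varphi_\infty$ is violated or $|Z_t|<R_0$ is at
most $Cf(y)$.

\emph{Step 5: The inner ball.} Let $U_t\le t$ be the supremum of
$\IE(\min(T_\infty,t))$ over all initial states in $\vec x+\Gamma$ with
$|Z_0|<R_0$. As $0\in W$, Lemma~\ref{lem:hit} gives a constant $C_3$ with
$\IP(\tau_{C_3R_0}<T_\infty)\le\frac12$ for all these states. At time
$\tau_{C_3R_0}$ we have $f\le CR_0^2s_1$. So by Step 4,
$U_t\le CR_0^2s_1+U_t/2$. Letting $t\to\infty$ yields
$\rt_\infty(\vec x)\le Cr_0^2\log r_0$.

If all chambers have type I, take $a=\varepsilon$ instead. Then there is no tube
zone, and the factors $s+s_1$ and $s_1$ can be replaced by 1 throughout. This
yields $\rt_\infty(\vec x)\le Cr_0^2$. \qed
\end{proof}

\begin{proof}[of Thms.~\ref{thm:past} and \ref{thm:bound}]
The condition of Thm.~\ref{thm:past} is necessary by Lemma~\ref{lem:lower}. If
it holds, then Lemma~\ref{lem:upper} applies. Take expectations in
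\eqref{eq:split} for the constant time $\nu=\lceil C(1+\|\vec x\|)\rceil$. We
have $\|X_t\|\le Ct$ for $t\ge\nu$. So the second term obeys the bound of
Thm.~\ref{thm:bound}, and by \eqref{eq:bad}, the sum contributes $O(1)$. This
proves PAST and both upper bounds. Optimality is shown in Ex.~\ref{ex:log}. \qed
\end{proof}

\subsection{Computing the Exponents}

\begin{lemma}[Computability of the Spectral Data]\label{lem:eff}
Let $D$ be a chamber of an exit cone with $W\ne\emptyset$. One can approximate
$\lambda$, and $m$ in the supremum norm, to any precision. One can also compute
a positive lower bound on the gap $\lambda_2-\lambda$ to the second eigenvalue.
\end{lemma}

\begin{proof}
Any test function yields an integer $\lambda^*>\lambda+1$. The proof of
Lemma~\ref{lem:poisson} gives a computable $\beta$ and a computable bound $C^*$
on the $C^\beta$-norm of all normalized eigenfunctions with eigenvalue at most
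$\lambda^*$. Consider the pairs $(\lambda',f)$ with $0\le\lambda'\le\lambda^*$
and $\|f\|_{C^\beta}\le C^*$. They form a compact space for the supremum norm,
with computable finite $\varepsilon$-nets. In this space, the normalized
eigenpairs are defined by the conditions
\[
f=0\text{ outside }\Theta,\qquad\textstyle\int f^2=1,\qquad
\int f\,(\Delta_S\psi+\lambda'\psi)=0,
\]
where $\psi$ runs through a computable dense sequence in $C_c^\infty(\Theta)$.
Indeed, by the maximum principle, such an $f$ equals $(\lambda'+\lambda_0)Gf$,
so it lies in $H^1_0(\Theta)$.

These are countably many closed conditions given by computable functions. If a
system of such conditions has no solution, then by compactness, finitely many of
them and a sufficiently fine net certify this. With the extra condition $f\ge0$,
the only solution is $(\lambda,m)$. So we search for a rational number and a
polynomial with rational coefficients such that no solution has distance at
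least $\varepsilon$ from this pair. This yields the approximations. Then we
search for a rational $\varepsilon\in(0,1)$ such that no eigenpair satisfies
$\int fm=0$ and $\lambda'\le\lambda+\varepsilon$. It exists because $\lambda$ is
simple. \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:past}]
The chambers are computed from the incidences of the faces. If $W=\emptyset$,
then $\alpha=0$. Otherwise, we approximate $\lambda$ until it is separated from
$2d$, and apply Thm.~\ref{thm:past}.

For the second claim, we use the space $V$ without the added variables. If
$d\le1$, then the program is PAST iff there are no chambers. If $d=2$, then a
chamber is $V$ or a sector with some angle $\vartheta$. A sector has
$\alpha=\pi/\vartheta$ and no filaments. So the program is PAST iff all chambers
are sectors with acute angles. This is decidable, as the boundary rays and the
scalar product are rational. \qed
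\end{proof}

\section{Proofs for Sect.~\ref{sec:exact}}\label{app:exact}

\begin{proof}[of Lemma~\ref{lem:error}]
We first compute the constant of Lemma~\ref{lem:upper}. As the program is PAST,
Thm.~\ref{thm:past} shows that every chamber has $\lambda\ge2d$, and that it has
$\lambda>2d$ or $\gamma_\Sigma>1$ for one of the cones \eqref{eq:exhaust}. Using
Lemma~\ref{lem:eff}, we search in parallel for a proof of one of these strict
inequalities. This search terminates and assigns a type to the chamber.

Inspecting the proof of Lemma~\ref{lem:upper}, its constants come from two
sources. The first are estimates with explicit constants: subdeterminant bounds,
the error term of the local limit theorem, elementary hitting probabilities,
integrals of $G_S$, and interior elliptic estimates. The second are positive
lower bounds for the following quantities:
\begin{itemize}
\item $\lambda-2d$ for type I, and $\lambda_2-\lambda$ for type II. These bound
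the $L^2$-norms of the solutions $z$, and hence their H\"older norms.
\item $\gamma_\Sigma-1$, and the minimum of $m$ on given compact subsets of
$\Theta$, for type II.
\end{itemize}
All of them are provided by Lemma~\ref{lem:eff}. So the constant is computable,
and so are the constants in \eqref{eq:bad}. The resulting bound on $\rt_\infty$
also holds for the program without the added variables, to which we now return.

Take expectations in \eqref{eq:split} for $\nu=\nu_R$ and
$R\ge C(1+\|\vec x\|)$. As $\|AX_\nu\|\le CR$, the second term contributes at
most $CP_RR^2\log R$. As $\nu\ge cR$, \eqref{eq:bad} shows that the sum
contributes at most $\sum_{t\ge cR}Ct^3e^{-ct}\le Ce^{-cR}$. This proves
\eqref{eq:error}. Finally,
\[
P_R\le\IP_{\vec x}(\tau_R<T)+\rt(\vec x)/R^5
\]
by Markov's inequality. So the last claim follows from \eqref{eq:liminf}, whose
proof is valid for every $d$. \qed
\end{proof}

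\begin{proof}[of Thm.~\ref{thm:compute}]
If $p'>0$, then $\IE_{\vec x}(\min(T,t))$ differs from $\rt(\vec x)$ by at most
$(1-p')^t/p'$. If $p'=0$, then Alg.~\ref{alg} is correct and terminates by
Lemma~\ref{lem:error}. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:limits}]
(a) Take the guard $(x,y)\ne(0,0)$, the four unit steps with probability
$\frac18$ each, and $p'=\frac12$ with $\vec e=(0,0)$. Let $\tau$ be the time at
which the simple random walk on $\IZ^2$ from $(1,0)$ hits the origin. Then
\[
\rt(1,0)=\sum\nolimits_t2^{-t}\,\IP(\tau>t)=2-2\,\IE(2^{-\tau}).
\]
The generating function of the return probabilities of this walk, evaluated at
$\frac12$, is
\[
g=\sum_{j\ge0}\binom{2j}j^2\,64^{-j}=\frac{2I}\pi,\qquad
I=\int_0^{\pi/2}\big(1-\tfrac14\sin^2t\big)^{-1/2}dt .
\]
Decomposing at the first return gives $g=1+\frac12\IE(2^{-\tau})\,g$. Hence
$\rt(1,0)=2\pi/I-2$. Now $4I$ is a non-zero period of an elliptic curve with
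algebraic invariants. By Schneider's theorem \cite{Schn}, the quotient of such a
period and $\pi$ is transcendental.

(b) Take a deterministic two-counter machine. We may assume that no transition
leads from a location to itself, and that each successful zero test enters a
location of its own. Use one variable for each location, the two counters, and a
variable $h$ that is initially 0. After the halting location, append two
transitions that each increment $h$. Every transition becomes an update that
decrements the variable of its source, increments that of its target, and
changes the counters and $h$ accordingly. The updates are chosen uniformly.

The guard states that $h\ge2$ or that all of the following hold: the location
variables form a unit vector, the counters are non-negative, and in a location
entered by a successful zero test, the tested counter is 0. Start in the initial
configuration. Until the machine halts, every update other than its next step
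violates the guard. So if it does not halt, then the program terminates almost
surely. If it halts, then $h\ge2$ is reached with positive probability, and the
guard holds forever.

(c) For an integer polynomial $Q$, the program
$\mathtt{while}\,(Q(\vec x)=0)\,\{\vec x=\vec x\ [1];\}$ is AST, and also PAST,
iff $Q$ has no integer root. This is Hilbert's tenth problem, which is
undecidable. \qed
\end{proof}

\end{document}
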